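\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\go}{G^{(0)}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[A short proof of the stabilization theorem]{A Short Proof of the
Stabilization Theorem for Fell Bundles over Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

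\begin{abstract}
We give a short proof of the theorem of Ionescu, Kumjian, Sims and Williams
that a saturated upper-semicontinuous Fell bundle over a groupoid is
equivalent to the Fell bundle of a groupoid dynamical system. We realize all
the fibres involved as spaces of operators between Hilbert spaces. The action
is then conjugation by translation unitaries, and the algebraic axioms for an
equivalence reduce to the rules for multiplying operators. An elementary
formula for the norm of a finite-rank operator supplies the topology on the
bundle of compact operators. We obtain the same dynamical system and the same
equivalence as the original theorem, under the same hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Fell bundles over groupoids give a common description of groupoid
$C^*$-algebras, crossed products and their twisted variants. Much more is known
about crossed products than about general Fell-bundle $C^*$-algebras, so one
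would like to pass from the general case to the special one.

The stabilization theorem of Ionescu, Kumjian, Sims and Williams
\cite[Theorem~3.7]{IKSW} does this. Given a saturated upper-semicontinuous Fell
bundle $\B$ over $G$, it provides an action $\alpha$ of $G$ on the bundle
$\K(V)$ of compact operators on the Hilbert modules $V(x)=L^2(G_x;\B)$, and an
explicit equivalence between $\K(V)\rtimes_\alpha G$ and $\B$. It extends work
of Kumjian \cite{Kum} and Muhly \cite{Muh} that goes back to the
Packer--Raeburn trick \cite{PR}, and it has been applied to ideal structure
\cite{IKSW} and to nuclearity and exactness \cite{LaL}. The proof in
\cite{IKSW} topologizes $\K(V)$ by way of primitive-ideal spaces, defines
$\alpha$ and the equivalence on elementary tensors, and checks their properties
by computation. The other proofs that we know of go through more general
theories. Buss, Meyer and Zhu \cite[Theorem~5.3]{BMZ} work in a bicategory,
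where they first replace an action by correspondences with a twisted action on
a stable algebra and then remove the twist. Hall, Kaliszewski, Quigg and
Williams \cite[Theorem~8.1]{HKQW} use an equivalence theorem for principal
groupoid actions on Fell bundles. Duwenig \cite[\S6.1]{Duw} uses her
construction of the imprimitivity Fell bundle of a one-sided equivalence.

In this note we prove the theorem directly (Theorem~\ref{thm:main}). We
represent the fibres $B(g)$ on a Hilbert space $H$, and $V(x)$ by operators
from $H$ to a space $H_x$ of square-integrable $H$-valued functions on $G_x$.
Right translation gives unitaries $u_g:H_{s(g)}\to H_{r(g)}$, and saturation
gives
\[
\overline{\operatorname{span}}\,V(r(g))B(g)=u_gV(s(g)).
\]
This space is the fibre of the equivalence over $g$, the action is
$\alpha_g(T)=u_gTu_g^*$, and both module actions and both inner products are
products of operators. So no computation is needed to see that $\alpha$ is an
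action by $*$-isomorphisms, or that the operations are well defined, bounded
and compatible. For the topology on $\K(V)$ we use a variant of the
spectral-radius formula (Lemma~\ref{lem:norm}). Beyond the basic facts about
Banach bundles and Hilbert modules, the proof uses only the Hofmann--Fell
theorem, the Tietze extension theorem and the continuity of convolutions.

The closest precedent is the treatment of Fell bundles over groups by Abadie,
Buss and Ferraro \cite[\S3]{ABF}. Our bundle $\E$, with the inner product
\eqref{eq:ip}, is the groupoid form of their canonical $L^2$-bundle, and they
too represent $\B$ on a Hilbert space in order to bound that inner product.
They obtain the left-hand side of the equivalence from the bundle of
generalized compact operators of \cite{AF} and the algebra of kernels of
\cite{Aba}. Working with operators throughout lets us do without both. The
device of viewing a Hilbert module as a ternary ring of operators is classical
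(see \cite{Zet}).

\section{Background about Banach bundles and Fell bundles}

Throughout, $G$ is a second-countable locally compact Hausdorff groupoid with a
Haar system $\{\lambda^x\}_{x\in\go}$. We put $G^x=r^{-1}(x)$ and
$G_x=s^{-1}(x)$. Inversion carries $\lambda^x$ to a measure $\lambda_x$ with
support $G_x$, and the map $\gamma\mapsto\gamma g$ carries $\lambda_{r(g)}$ to
$\lambda_{s(g)}$. Square brackets denote closed linear span.

Banach bundles are upper semicontinuous and have enough continuous sections
\cite[Appendix~A]{MW}. The relative topology on each fibre is the norm
topology. By the Tietze extension theorem \cite[Proposition~A.5]{MW}, a
compactly supported continuous section over a closed subset of the base extends
to such a section over the whole base.

The Hofmann--Fell theorem (see \cite[Theorem~1.2]{IW} and
\cite[Theorem~C.25]{Wil}) reads as follows. Let $q:\F\to Y$ be a surjection
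onto a locally compact Hausdorff space whose fibres $F(y)$ are Banach spaces.
Let $\Gamma$ be a vector space of sections such that $\|\sigma(\cdot)\|$ is
upper semicontinuous for each $\sigma\in\Gamma$, and such that
$\{\sigma(y):\sigma\in\Gamma\}$ is dense in $F(y)$ for each $y$. Then exactly
one topology makes $\F$ a Banach bundle in which the members of $\Gamma$ are
continuous. It has a base consisting of the tubes
\[
\{a\in\F: q(a)\in U,\ \|a-\sigma(q(a))\|<\varepsilon\}
\qquad(\sigma\in\Gamma,\ U\subseteq Y\text{ open},\ \varepsilon>0).
\]
If the fibres are $C^*$-algebras and $\Gamma$ is a $*$-algebra, then $\F$ is a
$C^*$-bundle. We say that $\Gamma$ \emph{generates} $\F$. We need two standard
tests for continuity (compare \cite[Proposition~C.20]{Wil}).

\begin{lemma}\label{lem:test}
Let $q:\F\to Y$ and $q':\F'\to Y'$ be Banach bundles generated by $\Gamma$ and
$\Gamma'$. Let $Z$ be a topological space, and let $y:Z\to Y$ and $y':Z\to Y'$
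be continuous.
\begin{enumerate}[label={\upshape(\alph*)}]
\item A map $w:Z\to\F$ with $q\circ w=y$ is continuous if and only if
$z\mapsto\|w(z)-\sigma(y(z))\|$ is upper semicontinuous for each
$\sigma\in\Gamma$.
\item Let $\Phi_z:F(y(z))\to F'(y'(z))$ be linear or conjugate-linear maps with
$\|\Phi_z\|\le M(z)$, where $M:Z\to[0,\infty)$ is upper semicontinuous. If
$z\mapsto\Phi_z(\sigma(y(z)))$ is continuous for each $\sigma\in\Gamma$, then
$(z,a)\mapsto\Phi_z(a)$ is continuous on $\{(z,a):y(z)=q(a)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (a) is necessary because subtraction is continuous and the
norm is upper semicontinuous. It is sufficient because it makes the preimage of
each tube open. For (b), let $\tau\in\Gamma'$. By the triangle inequality and
fibrewise density, $\|\Phi_z(a)-\tau(y'(z))\|$ equals
\[
\inf_{\sigma\in\Gamma}\Bigl(\|\Phi_z(\sigma(y(z)))-\tau(y'(z))\|
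+M(z)\,\|a-\sigma(y(z))\|\Bigr).
\]
An infimum of upper-semicontinuous functions is upper semicontinuous, so (a)
applies.
\end{proof}

A (saturated) \emph{Fell bundle} \cite[Definition~1.1]{MW} is a Banach bundle
$p:\B\to G$ with a continuous associative bilinear multiplication
$B(g)\times B(h)\to B(gh)$ and a continuous involution $B(g)\to B(g^{-1})$ that
reverses products. These operations must make $A(x):=B(x)$ a $C^*$-algebra for
$x\in\go$, and make each $B(g)$ an $A(r(g))$--$A(s(g))$ imprimitivity bimodule
with inner products $bc^*$ and $b^*c$. In particular,
\begin{equation}\label{eq:sat}
[B(g)B(g)^*]=A(r(g))\quad\text{and}\quad[B(g)^*B(g)]=A(s(g)).
\end{equation}
For $f_1,f_2\in\Gamma_c(G;\B)$, the convolution
\begin{equation}\label{eq:conv}
(f_1^**f_2)(g)=\int f_1(\gamma)^*f_2(\gamma g)\,d\lambda_{r(g)}(\gamma)
\end{equation}
is again in $\Gamma_c(G;\B)$ \cite[Corollary~1.4]{MW}. We write $V(x)$ for the
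Hilbert $A(x)$-module obtained by completing $\Gamma_c(G_x;\B)$ in the inner
product $\int\xi(\gamma)^*\eta(\gamma)\,d\lambda_x(\gamma)$.

A \emph{groupoid dynamical system} $(\A,G,\alpha)$ consists of a $C^*$-bundle
$\A$ over $\go$ and $*$-isomorphisms $\alpha_g:\A_{s(g)}\to\A_{r(g)}$ such that
$\alpha_{gh}=\alpha_g\alpha_h$ and $(g,a)\mapsto\alpha_g(a)$ is continuous. Its
Fell bundle $\A\rtimes_\alpha G$ \cite[Example~2.1]{MW} is the pullback $r^*\A$
with the operations
\[
(a,g)(b,h)=(a\alpha_g(b),gh),\qquad (a,g)^*=(\alpha_g^{-1}(a^*),g^{-1}).
\]

Let $\CC$ and $\B$ be Fell bundles over $G$. A \emph{$\CC$--$\B$ equivalence}
over the trivial $G$--$G$ equivalence \cite[Definition~6.1]{MW} is a Banach
bundle $q:\E\to G$ with continuous bilinear actions
\[
C(g)\times E(h)\to E(gh),\qquad E(g)\times B(h)\to E(gh),
\]
and continuous sesquilinear maps
\[
{}_\CC\langle\cdot,\cdot\rangle:E(g)\times E(h)\to C(gh^{-1}),\qquad
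\langle\cdot,\cdot\rangle_\B:E(g)\times E(h)\to B(g^{-1}h),
\]
each defined when the indicated product in $G$ is, such that:
\begin{enumerate}[label=(E\arabic*)]
\item the actions are associative, commute, and satisfy
$\|c\cdot e\|\le\|c\|\|e\|$ and $\|e\cdot b\|\le\|e\|\|b\|$;
\item ${}_\CC\langle e,d\rangle^*={}_\CC\langle d,e\rangle$ and
$\langle e,d\rangle_\B^*=\langle d,e\rangle_\B$;
\item ${}_\CC\langle c\cdot e,d\rangle=c\,{}_\CC\langle e,d\rangle$ and
$\langle e,d\cdot b\rangle_\B=\langle e,d\rangle_\B\,b$;
\item ${}_\CC\langle e,d\rangle\cdot e'=e\cdot\langle d,e'\rangle_\B$;
\item each $E(g)$, with its given norm, is a $C(r(g))$--$B(s(g))$ imprimitivity
bimodule.
\end{enumerate}

Finally, we recall how Hilbert modules arise from operators. Let $H$ and $H'$
be Hilbert spaces and $A\subseteq\LL(H)$ a $C^*$-algebra. Call a closed
subspace $X\subseteq\LL(H,H')$ a \emph{concrete full $A$-module} if
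$XA\subseteq X$ and $[X^*X]=A$. Such an $X$ is a full Hilbert $A$-module with
inner product $v^*w$, so $[XA]=X$. Left multiplication maps the $C^*$-algebra
$[XX^*]$ onto the algebra $\K(X)$ of compact operators, sending $vw^*$ to the
rank-one operator $\theta_{v,w}$. This $*$-homomorphism is injective, since for
$T\in[XX^*]$ the relation $TX=0$ forces $TT^*=0$. Thus $[XX^*]\cong\K(X)$, and
$X$ is an $[XX^*]$--$A$ imprimitivity bimodule.

\section{Main result and consequences}

Fix a second-countable saturated Fell bundle $p:\B\to G$. The first two lemmas
realize our objects as spaces of operators. The next two, and the proposition
after them, deal with the topology. We start with the regular representation
(compare \cite[\S3]{Kum}) for the discrete topology on $G$.

\begin{lemma}\label{lem:rep}
There are a Hilbert space $H$ and linear isometries $B(g)\to\LL(H)$, $g\in G$,
that preserve adjoints and products of composable elements.
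\end{lemma}

\begin{proof}
For $x\in\go$, form the Hilbert $A(x)$-module $X_x=\bigoplus_{h\in G_x}B(h)$.
Let $b\in B(g)$ send $c\in B(h)$ to $bc\in B(gh)$ if $r(h)=s(g)$, and to $0$
otherwise. Since $h\mapsto gh$ is injective and $c^*b^*bc\le\|b\|^2c^*c$, this
defines an operator on $X_x$ of norm at most $\|b\|$, whose adjoint is the
operator defined by $b^*$. Taking $c=b^*$ shows that the norm on $X_{r(g)}$
equals $\|b\|$. Now represent the $C^*$-algebra $\prod_x\LL(X_x)$ faithfully on
a Hilbert space.
\end{proof}

From now on we regard each $B(g)$ as a subspace of $\LL(H)$. No continuity or
measurability of these embeddings in $g$ will be needed.

For $x\in\go$, consider the functions from $G_x$ to $H$ of the form
\begin{equation}\label{eq:gen}
\gamma\mapsto f(\gamma g)\zeta
\qquad(f\in\Gamma_c(G;\B),\ g\in G^x,\ \zeta\in H).
\end{equation}
The pointwise inner product of two of them is in $C_c(G_x)$, because
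$\gamma\mapsto f_1(\gamma g)^*f_2(\gamma h)$ is a compactly supported
continuous map into the single fibre $B(g^{-1}h)$. Integrating against
$\lambda_x$ therefore gives an inner product on their span. Let $H_x$ be the
completion, and let $\hat f(g)\in\LL(H,H_{r(g)})$ be the operator that sends
$\zeta$ to the function \eqref{eq:gen}.

By invariance of the Haar system, the formula
$(u_g\psi)(\gamma)=\psi(\gamma g)$ defines isometries
$u_g:H_{s(g)}\to H_{r(g)}$. They satisfy $u_gu_h=u_{gh}$ and $u_x=1$ for
$x\in\go$, so they are unitary. By definition,
\begin{equation}\label{eq:trans}
u_g\hat f(h)=\hat f(gh)\qquad\text{if }s(g)=r(h).
\end{equation}
Taking matrix coefficients, and then using invariance and \eqref{eq:conv}, we
get
\begin{equation}\label{eq:ip}
\hat f_1(g)^*\hat f_2(h)
=\int f_1(\gamma g)^*f_2(\gamma h)\,d\lambda_{r(g)}(\gamma)
=(f_1^**f_2)(g^{-1}h)
\end{equation}
if $r(g)=r(h)$. Put
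\[
E(g)=\bigl[\hat f(g):f\in\Gamma_c(G;\B)\bigr]\subseteq\LL(H,H_{r(g)}),
\qquad K(x)=[E(x)E(x)^*]\subseteq\LL(H_x).
\]

\begin{lemma}\label{lem:alg}
Each $E(g)$ is a concrete full $A(s(g))$-module. Whenever the products in $G$
are defined, we have
\begin{equation}\label{eq:fibres}
E(g)^*E(h)\subseteq B(g^{-1}h),\qquad u_gE(h)=E(gh)=[E(g)B(h)].
\end{equation}
Moreover,
\begin{equation}\label{eq:key}
u_gK(s(g))u_g^*=[E(g)E(g)^*]=K(r(g)).
\end{equation}
\end{lemma}

\begin{proof}
The first two relations in \eqref{eq:fibres} follow from \eqref{eq:ip} and
\eqref{eq:trans}. Given $f\in\Gamma_c(G;\B)$ and $b\in B(h)$, the Tietze
theorem provides $f'\in\Gamma_c(G;\B)$ with $f'(\gamma)=f(\gamma h^{-1})b$ for
$\gamma\in G_{s(h)}$. Then
\begin{equation}\label{eq:right}
\hat f(g)\,b=\widehat{f'}(gh),
\end{equation}
so $E(g)B(h)\subseteq E(gh)$.

For fullness, let $x=s(g)$ and $a\in A(x)$, and choose $f$ with $f(x)=a$. Take
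real functions $\phi\in C_c(G)$ with $\int\phi^2\,d\lambda_x=1$ whose supports
shrink to $x$. By \eqref{eq:ip},
\[
\widehat{\phi f}(g)^*\,\widehat{\phi f}(g)
=\int\phi(\gamma)^2f(\gamma)^*f(\gamma)\,d\lambda_x(\gamma)
\longrightarrow a^*a.
\]
Hence $E(g)$ is a concrete full $A(x)$-module. Now \eqref{eq:sat} gives
\[
E(gh)=[E(gh)B(h)^*B(h)]\subseteq[E(g)B(h)],
\]
which completes \eqref{eq:fibres}. The first equality in \eqref{eq:key} follows
from $E(g)=u_gE(s(g))$, and the second from $E(g)=[E(r(g))B(g)]$ and
\eqref{eq:sat}.
\end{proof}

By \eqref{eq:ip} and the Tietze theorem, $f|_{G_x}\mapsto\hat f(x)$ extends to
an isomorphism of Hilbert modules from $V(x)$ onto $E(x)$. The map
$v\otimes b\mapsto vb$ preserves inner products, and by \eqref{eq:fibres} it
takes $E(r(g))\otimes_{A(r(g))}B(g)$ onto $E(g)$. We therefore identify
\begin{equation}\label{eq:ident}
V(x)=E(x),\qquad \K(V(x))=K(x),\qquad V(r(g))\otimes_{A(r(g))}B(g)=E(g).
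\end{equation}

Let $\E=\bigsqcup_{g\in G}E(g)$, with projection $q$. The function
$\|\hat f(g)\|^2=\|(f^**f)(s(g))\|$ is upper semicontinuous in $g$, so the
sections $\hat f$ generate a Banach bundle $q:\E\to G$. We write $V$ for its
restriction to $\go$.

\begin{lemma}\label{lem:cont}
The maps $(g,e)\mapsto u_ge\in\E$, $(e,d)\mapsto e^*d\in\B$ and
$(e,b)\mapsto eb\in\E$ given by \eqref{eq:fibres} are continuous on their
domains.
\end{lemma}

\begin{proof}
By \eqref{eq:trans}, $u_g\hat f(h)$ is continuous in $(g,h)$, so
Lemma~\ref{lem:test}(b) with $M=1$ handles the first map. By \eqref{eq:ip},
$\hat f_1(g)^*\hat f_2(h)$ is continuous in $(g,h)$. Lemma~\ref{lem:test}(b)
with $M=\|\hat f_1(g)\|$ shows that $\hat f_1(g)^*d$ is continuous in $(g,d)$.
A second application, with $M=\|d\|$, shows that $e^*d$ is continuous in
$(e,d)$.

For the third map we expand an inner product, as in \cite[\S2]{Duw}. Fix $f$
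and let $d=\hat f(q(e)p(b))$, which is continuous in $(e,b)$. Then
\[
\|eb-d\|^2=\|b^*(e^*e)b-b^*(e^*d)-(d^*e)b+d^*d\|
\]
is the norm of a continuous $\B$-valued function of $(e,b)$. So
Lemma~\ref{lem:test}(a) applies.
\end{proof}

The next lemma computes norms in $K(x)$ from norms in $\E$.

\begin{lemma}\label{lem:norm}
Let $Z$ be a topological space and $x:Z\to\go$ a continuous map. For
$1\le i\le m$, let $e_i,d_i:Z\to\E$ be continuous maps with
$q(e_i(z))=q(d_i(z))\in G^{x(z)}$. Then the norm of
$T(z)=\sum_ie_i(z)d_i(z)^*\in K(x(z))$ is upper semicontinuous in $z$.
\end{lemma}

\begin{proof}
We suppress $z$. For $n\ge1$, the $C^*$-identity gives
\[
\|T\|^{2n+1}=\|(TT^*)^nT\|\le\sum_i\|(TT^*)^ne_i\|\,\|d_i\|
\le\|T\|^{2n}\sum_i\|e_i\|\,\|d_i\|.
\]
The $(2n+1)$st root of the right-hand side tends to $\|T\|$, so
\begin{equation}\label{eq:inf}
\|T\|=\inf_{n\ge1}\Bigl(\sum_i\|(TT^*)^ne_i\|\,\|d_i\|\Bigr)^{1/(2n+1)}.
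\end{equation}
If $e:Z\to\E$ is continuous and $r\circ q\circ e=x$, then by
Lemma~\ref{lem:cont} the maps $Te=\sum_ie_i(d_i^*e)$ and
$T^*e=\sum_id_i(e_i^*e)$ have the same two properties. Hence each
$(TT^*)^ne_i$ is continuous, and \eqref{eq:inf} is an infimum of
upper-semicontinuous functions.
\end{proof}

Let $\K(V)=\bigsqcup_{x\in\go}K(x)$. Consider the sections
$x\mapsto v(x)w(x)^*$, where $v$ and $w$ are continuous sections of $V$. Their
span is fibrewise dense, it is a $*$-algebra by Lemma~\ref{lem:cont}, and its
members have upper-semicontinuous norms by Lemma~\ref{lem:norm}. It therefore
generates a $C^*$-bundle $\K(V)\to\go$.

\begin{proposition}\label{prop:dyn}
The formula $\alpha_g(T)=u_gTu_g^*$ defines a groupoid dynamical system
$(\K(V),G,\alpha)$. The map $(e,d)\mapsto ed^*\in\K(V)$, defined when
$q(e)=q(d)$, and the map $(T,e)\mapsto Te\in\E$, defined when
$T\in K(r(q(e)))$, are continuous.
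\end{proposition}

\begin{proof}
By Lemma~\ref{lem:alg}, $\alpha_g$ is a $*$-isomorphism of $K(s(g))$ onto
$K(r(g))$, and for $e,d\in E(g)$ and $T\in K(r(g))$ we have $ed^*\in K(r(g))$
and $Te\in E(g)$. Since $u_{gh}=u_gu_h$, we have
$\alpha_{gh}=\alpha_g\alpha_h$.

If $\sigma$ is in the generating algebra, then $\|ed^*-\sigma(r(q(e)))\|$ is
upper semicontinuous in $(e,d)$ by Lemma~\ref{lem:norm}. So $ed^*$ is
continuous by Lemma~\ref{lem:test}(a). By Lemma~\ref{lem:test}(b), the
continuity of $Te$ and of $\alpha_g(T)$ need only be checked with a section
$vw^*$ in place of $T$. The resulting maps are
\[
e\mapsto v(r(q(e)))\bigl(w(r(q(e)))^*e\bigr)\quad\text{and}\quad
g\mapsto\bigl(u_gv(s(g))\bigr)\bigl(u_gw(s(g))\bigr)^*,
\]
and these are continuous by Lemma~\ref{lem:cont} and the continuity of $ed^*$.
\end{proof}

We can now prove the stabilization theorem.

\begin{theorem}[{\cite[Theorem~3.7]{IKSW}}]\label{thm:main}
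Let $G$ be a second-countable locally compact Hausdorff groupoid with a Haar
system, and let $\B$ be a second-countable saturated upper-semicontinuous Fell
bundle over $G$. Let $(\K(V),G,\alpha)$ be the dynamical system of
Proposition~\ref{prop:dyn}. Then the upper-semicontinuous Banach bundle
\[
\E=\bigsqcup_{g\in G}V(r(g))\otimes_{A(r(g))}B(g)
\]
is a $(\K(V)\rtimes_\alpha G)$--$\B$ equivalence.
\end{theorem}

\begin{proof}
We use the identifications \eqref{eq:ident}. Put $\CC=\K(V)\rtimes_\alpha G$,
and identify $C(g)$ isometrically with $K(r(g))u_g$ by $(T,g)\mapsto Tu_g$.
This preserves products and adjoints, because
\[
Tu_gSu_h=T\alpha_g(S)u_{gh}\quad\text{and}\quad
(Tu_g)^*=\alpha_g^{-1}(T^*)u_{g^{-1}}.
\]
For $e\in E(g)$ and $d\in E(h)$, define the four operations to be the operator
products
\begin{align*}
(T,g)\cdot d&=T(u_gd), & e\cdot b&=eb,\\
{}_\CC\langle e,d\rangle&=ed^*=\bigl(e(u_{gh^{-1}}d)^*,\,gh^{-1}\bigr), &
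\langle e,d\rangle_\B&=e^*d,
\end{align*}
each on its prescribed domain. In the third formula $s(g)=s(h)$, so that $e$
and $u_{gh^{-1}}d$ both lie in $E(g)$. The operations take values in the
required fibres by Lemma~\ref{lem:alg}, and they are continuous by
Lemma~\ref{lem:cont} and Proposition~\ref{prop:dyn}. Axioms (E1)--(E4) hold
because multiplication of operators is associative, adjoints reverse products,
and the operator norm is submultiplicative. Axiom (E5) holds because $E(g)$ is
a concrete full $A(s(g))$-module with $[E(g)E(g)^*]=K(r(g))$.
\end{proof}

\begin{remark}\label{rem:same}
Our objects agree with those of \cite{IKSW}. The formulas there are written in
terms of the maps $\beta_g:V(r(g))\otimes B(g)\to V(s(g))$ given by
$\beta_g(\xi\otimes b)(\gamma)=\xi(\gamma g^{-1})b$. By \eqref{eq:right} and
\eqref{eq:trans}, $\beta_g(\xi\otimes b)=u_g^*\xi b$. The action in \cite{IKSW}
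is defined by
\[
\alpha_g\bigl(\beta_g(\xi\otimes b)\,\eta^*\bigr)
=\xi\,\beta_{g^{-1}}(\eta\otimes b^*)^*,
\]
and for our $\alpha$ both sides equal $\xi b\eta^*u_g^*$. The same substitution
turns their four operations into ours. The sections
$g\mapsto\hat f_1(r(g))\otimes f_2(g)$ that define their topology on $\E$ are
continuous by Lemma~\ref{lem:cont}, so the two topologies on $\E$ coincide.

Their topology on $\K(V)$ is the one whose $C_0$-section algebra is $\K(\V)$,
where $\V=\Gamma_0(\go;V)$. Ours has this property. Indeed, by
Proposition~\ref{prop:dyn}, pointwise multiplication is an injective
$C_0(\go)$-linear $*$-homomorphism $\Gamma_0(\go;\K(V))\to\LL(\V)$, and it
sends $vw^*$ to $\theta_{v,w}$ for $v,w\in\V$. These sections $vw^*$ span a
fibrewise dense $C_0(\go)$-submodule, which is dense by a partition of unity
\cite[Proposition~C.24]{Wil}. So the range is $\K(\V)$.
\end{remark}

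\begin{remark}
The applications to ideal structure in \cite{IKSW} also use the fact that
$\K(V)$ is a continuous bundle when $\B$ is. In that case
$\|e\|=\|e^*e\|^{1/2}$ is continuous on $\E$. For $T\in K(x)$ we have
\[
\|T\|=\sup_{f\in\Gamma_c(G;\B)}\frac{\|T\hat f(x)\|}{1+\|\hat f(x)\|},
\]
so the norm on $\K(V)$ is lower semicontinuous, and hence continuous.
\end{remark}

As in \cite[Corollary~3.8]{IKSW}, the theorem passes to $C^*$-algebras.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $C^*(G;\B)$ is Morita
equivalent to $C^*(G;\K(V)\rtimes_\alpha G)$, and $C^*_{\red}(G;\B)$ is Morita
equivalent to $C^*_{\red}(G;\K(V)\rtimes_\alpha G)$.
\end{corollary}

\begin{proof}
Equivalent separable Fell bundles over second-countable groupoids with Haar
systems have Morita equivalent full $C^*$-algebras \cite[Theorem~6.4]{MW} and
Morita equivalent reduced $C^*$-algebras \cite[Theorem~14]{SW}. So only
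separability remains to be checked. Since $\B$ is second countable, there is a
countable set $S\subseteq\Gamma_c(G;\B)$ such that each $f\in\Gamma_c(G;\B)$ is
a uniform limit of members of $S$ supported in a common compact set. As
$\|\hat f(g)\|^2\le\|f\|_\infty^2\,\lambda_{s(g)}(\supp f)$, the sections
$\hat f$ with $f\in S$ are fibrewise dense in $\E$. Thus $\E$, $\K(V)$ and
$r^*\K(V)$ each have a countable fibrewise dense family of continuous sections.
Their bases are second countable, so they are separable.
\end{proof}

\end{document}
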